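# Exceptional planar polynomials over $\mathbb F_{3^n}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Planar functions give rise to projective planes and commutative semifields. A polynomial is called exceptional planar if it is planar over infinitely many extensions of its field of definition. The exceptional planar monomials are known, but only partial results have been published for general polynomials. In this paper, we settle the problem in characteristic 3, where all three known families occur. Firstly, we show that a non-quadratic exceptional planar polynomial is equivalent to a Coulter–Matthews monomial. Secondly, we show that a quadratic one is equivalent to $x^{3^k+1}$ or to a Ding–Yuan trinomial. The same classification holds for all planar polynomials over $\mathbb F_q$ of degree $d$ with $q\ge 11d^{13/3}$.

**Index Terms.** Planar function, exceptional polynomial, Hasse–Weil bound, Artin–Schreier curve, commutative semifield.

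## I. Introduction

Let $q$ be odd, let $f\in\mathbb F_q[x]$, and put $D_tf(x)=f(x+t)-f(x)$. We say that $f$ is *planar* over $\mathbb F_q$ if $D_tf$ permutes $\mathbb F_q$ for every $t\in\mathbb F_q^*$. Such functions were introduced in [7] to construct projective planes. The quadratic ones describe commutative semifields, and they are closely related to 2-to-1 mappings [19].

Table I lists the known polynomials in characteristic 3 which are planar over infinitely many fields. The list has been expected to be complete, see [5], [20]. Work of Hernando, McGuire and Monserrat [15], Leducq [16] and Zieve [20] settled the case of monomials. Caullery, Schmidt and Zhou [5] obtained a partial classification of polynomials, mainly for degrees not congruent to 0 or 1 modulo the characteristic. We remove all restrictions on the degree and on the lower terms.

**Table I.** Exceptional planar polynomials in characteristic 3

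| No. | $f_0(x)$ | Planar over $\mathbb F_{3^n}$ when | Ref. |
|---|---|---|---|
| 1 | $x^{3^k+1}$, $k\ge0$ | $n/\gcd(n,k)$ is odd | [7] |
| 2 | $x^{(3^k+1)/2}$, $k\ge3$ odd | $\gcd(n,k)=1$ | [6] |
| 3 | $x^{10}-ux^6-u^2x^2$, $u\ne0$ | $n$ is odd | [6], [8] |

**Theorem 1.1.** *Let $q=3^n$ and let $f\in\mathbb F_q[x]$ have degree $d$. Assume that $f$ is planar over infinitely many extensions of $\mathbb F_q$, or that $f$ is planar over $\mathbb F_q$ and $q\ge11d^{13/3}$. Then*
$$f=L_1\circ f_0\circ L_2+A,$$
*where $f_0$ is in Table I and $L_1,L_2,A\in\mathbb F_q[x]$ are affine.*

Clearly $L_1$ and $L_2$ permute every field over which $f$ is planar, so this is an extended affine equivalence.

Our use of the Hasse–Weil bound resembles the method by which Li, Mesnager and Qu [17] determined the 2-to-1 quintics. They translate a condition on fibres into an Artin–Schreier curve, use the Hasse–Weil bound to force a factorization, and compare coefficients. For quadratic $f$, we study Artin–Schreier equations over small non-archimedean discs, an idea taken from ramification theory [1]. For non-quadratic $f$, we use the theory of exceptional polynomials, as Zieve did for monomials, together with a differential equation satisfied by $D_tf$. This part relies on the classification of finite simple groups through Lemma 2.2.

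Section II collects the tools. Section III treats non-quadratic polynomials and Section IV treats quadratic ones. Section V concludes the paper. Throughout, $\overline{\mathbb F}$ is the algebraic closure of $\mathbb F_3$. An *affine* polynomial is an additive polynomial plus a constant. We call $f$ *quadratic* if $D_tD_uf(x)$ does not depend on $x$.

## II. Preliminaries

### A. The Hasse–Weil bound

We use the Hasse–Weil bound for curves and the following version for surfaces.

**Lemma 2.1** [4]. *The number of $\mathbb F_q$-points of an absolutely irreducible surface of degree $\delta$ in affine 3-space over $\mathbb F_q$ differs from $q^2$ by at most $(\delta-1)(\delta-2)q^{3/2}+5\delta^{13/3}q$.*

A polynomial $f$ is planar if and only if $D_tD_uf(x)$ has no zero with $tu\neq0$. A factor of degree $\delta$, other than $t$ and $u$, has at most $2\delta q$ zeros with $tu=0$. Hence either assumption of Theorem 1.1 implies the following condition, which is all that we use.

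**(H)** $D_tD_uf(x)$ has no absolutely irreducible factor over $\mathbb F_q$ other than $t$ and $u$.

Equivalently, it has $o(q^{2j})$ zeros over $\mathbb F_{q^j}$ with $tu\ne0$, as $j$ runs through the primes.

For a cover defined over $\mathbb F_q$, let $G$ be the geometric monodromy group and $\sigma G$ the Frobenius coset. We call a $G$-orbit *stable* if $\sigma$ preserves it. Stable orbits correspond to absolutely irreducible components defined over $\mathbb F_q$. Their number is the average number of fixed points of the elements of $\sigma G$.

### B. Reduced polynomials

The $v\in\overline{\mathbb F}$ with $D_vD_tf=0$ for all $t$ form a finite group, the *radical*. Let $L_2$ be the separable additive polynomial with this kernel. On the radical, $D_vf$ is a constant depending additively on $v$. Hence $f=f_1\circ L_2+A$ over $\mathbb F_q$, with $A$ affine. By (H), $L_2$ permutes $\mathbb F_{q^j}$ for all large primes $j$, so $f_1$ satisfies (H). Similarly, if $f'$ is constant, then $f=f_1^3+A$.

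Thus we may assume that $f$ is *reduced*: its radical is zero and $f'$ is not constant.

### C. Exceptional polynomials

A polynomial $\varphi\in K[w]$ is *exceptional* if $\varphi(X)-\varphi(X')$ has no absolutely irreducible factor over $K$ other than $X-X'$.

**Lemma 2.2** ([11]; [14, Theorem 1.1 and Corollary 1.3]). *Let $K$ have characteristic 3. Let $\varphi\in K[w]$ be separable, indecomposable and exceptional of degree $\nu>1$. Then either $\nu$ is a power of 3 and the arithmetic monodromy group has a regular elementary abelian normal subgroup, or, up to linear changes over $K$, $\varphi$ is one of the following:*

- *$w^\ell$ or a Dickson polynomial $D_\ell(w,\alpha)$, with $\ell\ge5$ prime;*
- *with $r=3^e$, $e\ge3$ odd and $4ij=r+1$,*
$$w\,(w^{2i}-\alpha)^j\,\Omega^{2j},\qquad \Omega=\frac{(w^{2i}-\alpha)^{(r-1)/2}+\alpha^{(r-1)/2}}{w^{2i}}.\tag{1}$$

**Lemma 2.3** [18]. *Let $\mu$ be a proper subgroup of $\mathbb F_\nu^*$. An additive bijection of $\mathbb F_\nu$ which preserves every coset of $\mu$ has the form $v\mapsto av^{\tau}$, with $a\in\mu$ and $\tau$ a field automorphism.*

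**Lemma 2.4** [20]. *In characteristic 3, if $x^e$ is planar over infinitely many fields, then $e=3^i+3^j$, or $e=(3^i+3^j)/2$ with $i-j$ odd.*

We need the ramification in the first case of Lemma 2.2. Type S below contains the classical subadditive polynomials, and examples of type M are due to Guralnick and Müller [13].

**Proposition 2.5.** *In Lemma 2.2, $\nu$ is odd, and $\varphi$ is either affine or of a type in Table II. In the latter case, the finite ramification is tame, the critical points are separable over $K$, and $\deg\varphi'>\nu/3$. For type M with $\nu=9$, $\varphi''$ is constant.*

**Table II.** Finite ramification of $\varphi$

| Type | $\nu$ | Branch values | Fibre over each branch value |
|---|---|---|---|
| C | $\ell\ge5$ | 1 | one point of index $\ell$ |
| D | $\ell\ge5$ | 2 | one simple and $(\ell-1)/2$ double points |
| S | $3^e\ge9$ | 1 | one simple point and $(\nu-1)/z$ points of index $z$ |
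| M | $9^e$ | 2 | $\sqrt\nu$ simple and $(\nu-\sqrt\nu)/2$ double points |
| P | $r(r-1)/2$ | 1 | given by (1) |

*Proof.* Types C and D are classical. The derivative of (1) is a constant multiple of $(w^{2i}-\alpha)^{j-1}\Omega^{2j-1}$, and $\Omega$ is squarefree. This gives type P.

In the remaining case, the geometric group of $\varphi(w)=Y$ is $T\rtimes G_0$ with $|T|=\nu$. The arithmetic point stabilizer $A_0$ is irreducible on $\hat T=\mathrm{Hom}(T,\mathbb F_3)$. Extend $0\neq\theta\in\hat T$ to $T\rtimes\mathrm{Stab}(\theta)$, trivially on $\mathrm{Stab}(\theta)$. This defines a cyclic cubic cover of a curve $C_\theta$, and $C_\theta$ has degree $|G_0\theta|$ over the $Y$-line.

The permutation representation is the sum of the trivial one and of those induced from these characters, one for each orbit. The $w$-line has genus zero, so each summand has vanishing $H^1$. The Grothendieck–Ogg–Shafarevich formula gives
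$$2g(C_\theta)-2+\sum(1+\mathrm{Swan})=0,$$
where the sum is over the branch points of the cubic cover. Inertia at $\infty$ is transitive on $T$, so every point over $\infty$ is such a branch point. Hence $C_\theta$ is rational and has one point over $\infty$. The cover is $\xi^3-\xi=w_\theta$ for a coordinate $w_\theta$, and $Y$ is a polynomial in $w_\theta$.

Some orbit on $\hat T\setminus0$ has length prime to 3, and its $A_0$-translates span $\hat T$. So the image $C$ in $G_0$ of inertia at $\infty$ is cyclic of order prime to 3. It is transitive on every orbit. Over the fixed field of $T$, the Swan conductor of $\theta$ is $|C|/|G_0\theta|$. The characters whose conductor is at most a given number form an $A_0$-invariant subspace. Therefore all nonzero orbits have length $z=|C|$. The polar coefficients embed $\hat T$ in $\overline K$, with $C$ acting as the group $\mu_z$ of $z$-th roots of unity. Adding the conductors at finite points gives
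$$\deg\varphi'=(\nu-1)(z-1)/z<\nu.\tag{2}$$
Finite inertia groups meet $T$ trivially.

If $z=1$, then $\varphi$ is Galois with group $T$, so it is affine. We have $z\ne\nu-1$, since the group is not 2-transitive. If $G_0=C\ne1$, we obtain type S.

Assume that $G_0\ne C$. Every element of $G_0$ sends each vector to a $\mu_z$-multiple. Thus $\hat T$ has dimension one over $\mathbb F_3(\mu_z)$, and Lemma 2.3 applies. A non-identity element fixes at most $\sqrt\nu$ vectors.

In a wild finite inertia group, the wild part would be a direct factor, since $G_0/C$ is cyclic. It would contribute at least $\frac43(\nu-\nu^{1/3})>\nu$ to (2), where $\nu\ge27$. So the finite ramification is tame, and an inertia group of order $o$ contributes at least $(1-1/o)(\nu-\sqrt\nu)$. The cover with group $G_0/C$ is unramified at $\infty$, so it has at least two finite branch values. By (2) there are exactly two, and both inertia groups are generated by non-scalar elements. These have order 2. For $\nu\ge27$ this follows from (2), and for $\nu=9$ from $z=4$. We obtain type M.

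For $\nu=9$, the group $G_0$ consists of the signed permutations of a basis of $\hat T$. After shifting the coordinates, it acts in the same way on the corresponding equations $\xi_i^3-\xi_i=w_i$. Then $w_1^2+w_2^2=c$ is constant, and $Y$ is an affine function of $w_1^2w_2^2$. For $w=\xi_1^2+\xi_2^2$, we find $\xi_1^2\xi_2^2=c-w-w^2-w^3=:u$. Thus $\varphi$ is equivalent to $u(u-w+1)^2$, whose derivative is $w^6+cw^3-cw+c^2-1$.

Finally, double points are simple roots of $\varphi'$, so they are separable. In type S, the branch value is the remainder of $\varphi$ modulo $\varphi'$. Hence it lies in $K$, and its tame preimages are separable. The bound on $\deg\varphi'$ follows from the table. ∎

## III. Non-quadratic planar polynomials

**Theorem 3.1.** *Let $f$ be reduced and non-quadratic, and assume (H). Then $f=L_1\big((x-c)^{(3^k+1)/2}\big)+A$ over $\mathbb F_q$, with $k\ge3$ odd and $L_1,A$ affine.*

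Put $K=\mathbb F_q(t)$ and $h=D_tf\in K[x]$. Write $f'=F^{3^\iota}$ with $F$ separable. A prime denotes the derivative in the polynomial variable. A dot denotes $\partial/\partial t$, extended to the separable closure $K^s$. We call an element or polynomial *flat* if its dot derivative is zero. All third derivatives vanish in characteristic 3.

### A. The decomposition of $h$

**Lemma 3.2.** *Every composition factor of $h$ over $K$ is exceptional, and $F$ is exceptional over $\mathbb F_q$.*

*Proof.* Consider $h(x)=Y$ over $\mathbb F_q(t,Y)$. By (H), no element of the Frobenius coset fixes two roots. Each fixes one root on average, and hence exactly one. If $h=h_1\circ h_2$, each element therefore fixes at least one root of $h_1(w)=Y$, and again exactly one. So $h_1$ inherits the property, and $h_2$ obviously does.

Now localize $h(x)/t=Y$ at $t=0$. The integral roots form clusters of size $3^\iota$, one over each root of $f'(x)=Y$. Inertia is transitive on each cluster, because the residue extension is inseparable of that degree. If $F$ were not exceptional, some element of the Frobenius coset would preserve two clusters. Averaging over inertia would give an element with at least two fixed roots. ∎

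Since $h$ is not affine, we can write
$$h=L(g)+y_0,\qquad g=\varphi\circ\psi,$$
where $L$ is additive, $y_0\in K$, and $\varphi$ is in Table II. Put $\kappa=L'$, $\nu=\deg\varphi$, $\delta=\deg\varphi'$ and $e=\deg\psi$. We allow linear changes over $K^s$ between the factors. As $h'=D_tf'$ is not constant, $F$ is not affine.

**Lemma 3.3.**

1. *$D_tF$ is squarefree, and every critical point of $h$ has index $3^\iota+1$.*
2. *If $x_0$ is a critical point with critical value $y$, then $f'(x_0)=f'(x_0+t)=\dot y$.*
3. *$\dot L(w)=\dot\kappa w$ and $\deg f'\le\nu e$.*

*Proof.* By Proposition 2.5, the critical points of $h$ are tame and separable over $K$. The polynomial $F(X)-F(X')$ is squarefree, so $D_tF$ has simple roots. This proves 1). For 2), differentiate $y=h(x_0)$.

Write $F=L_0\circ F_0$, where $L_0$ is affine and the outer factor of $F_0$ is in Table II. Then $\deg D_tF_0\ge\deg F_0'>\frac13\deg F_0$. Hence $\deg f'<3\deg h'<3\nu e$. On the other hand,
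$$f'(x)=\dot h-h'=\dot L(g)+\dot y_0+\kappa(\dot g-g').$$
So $\dot L$ has degree less than 3, and 3) follows. ∎

**Lemma 3.4.** *We have $\iota=0$.*

*Proof.* Assume that $\iota\ge1$, and put $N=\deg F\le\nu e/3^\iota$. Suppose that a proportion $\mu$ of a fibre of $\varphi$, counted with multiplicity, is ramified. By Lemma 3.3, $F$ is then constant on $\mu\nu e/(3^\iota+1)\ge3\mu N/4$ roots of $D_tF$. There are fewer than $N$ roots in all. This excludes types D and M, which have two such fibres with $\mu\ge2/3$. In the other types $\mu\ge8/9$. Thus $F$ takes one value at $2N/3$ or more roots of $D_tF$, and any other value at fewer than $N/3$.

Let $\mathcal A$ be the set of roots of $F(X)=Y$ over $\overline{\mathbb F}(Y)$. Put $r(u)=|\mathcal A\cap(\mathcal A-u)|$. If $u$ is transcendental over $\overline{\mathbb F}$, it can serve as $t$, so $r(u)\ge2N/3$ or $r(u)<N/3$. If $u$ is constant, then $r(u)\in\{0,N\}$. Since $r(u+u')\ge r(u)+r(u')-N$, the set $T=\{u:r(u)\ge2N/3\}$ is a group.

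The roots with the frequent value lie on a union of components of $F(X)=F(X')$ of degree at least $2N/3$. This curve is monic in $X'$. So every $x\in\mathcal A$ has at least $2N/3$ elements of $\mathcal A$ in $x+T$. Hence $\mathcal A$ lies in one coset of $T$, and $N^2=\sum_{u\in T}r(u)$ gives $N\ge2|T|/3$.

The complement of $\mathcal A$ in this coset is Galois-stable and has fewer than $N$ elements. They are integral over $\overline{\mathbb F}[Y]$ and are $O(Y^{1/N})$ at infinity. Their symmetric functions are therefore constant. So the complement is empty or is a coset of $T\cap\overline{\mathbb F}$. In the first case $F$ is affine. In the second case $N$ is even. Both are impossible. ∎

From now on $F=f'$, and all critical points of $h$ are double. So $\varphi$ is of type D, type M, type S with $z=2$, or type P with $j=1$. It has $\delta\ge4$ critical points $w_i$.

Let $P$ vanish exactly at the simple preimages of the branch values. Its degree in these four types is $2$, $2\sqrt\nu$, $1$ and $(r+3)/2$, respectively. After scaling, $\varphi'^2P=R(\varphi)$, where $R$ is the monic polynomial whose roots are the branch values. Hence
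$$2\varphi''(w_i)P(w_i)=R'(\varphi(w_i)).\tag{3}$$

Every critical value $y$ of $h$ satisfies $\ddot y\neq0$. Indeed, Lemma 3.3 gives
$$\ddot y=F'(x_0)\dot x_0=F'(x_0+t)(\dot x_0+1),$$
and neither $x_0$ nor $x_0+t$ lies in $\overline{\mathbb F}$.

### B. Two differential equations

Put $p_-=p'-\dot p$ and $p_+=\dot p$. These are the partial derivatives in the coordinates $x$ and $x+t$. Thus
$$h_-=-F(x),\qquad h_+=F(x+t),\qquad h_{-+}=0.$$

**Lemma 3.5.** *After linear changes, $g=\Phi(\chi)$ for a polynomial $\chi\in K^s[x]$ satisfying*
$$\kappa\chi_-\chi_+=Q(\chi),\qquad \kappa\chi_{-+}+\dot\kappa(\chi_--\chi_+)=-Q'(\chi),\tag{4}$$
*where $Q$ is flat of degree 1 or 2. If $\deg Q=2$, then $\Phi$ is flat.*

*Proof.* Put $\tilde\varphi=L\circ\varphi+y_0$, $M=\psi_-\psi_+$ and $\Delta=\psi_--\psi_+$. The equation $h_{-+}=0$ reads
$$\tilde\varphi''(\psi)M+\dot{\tilde\varphi}'(\psi)\Delta+\tilde\varphi'(\psi)\psi_{-+}=\ddot{\tilde\varphi}(\psi).\tag{5}$$
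So $M-\dot w_i\Delta$ is constant modulo $\psi-w_i$. Write $M=M_0+M_1\psi+m_2\psi^2$ and $\Delta=\Delta_0+d_1\psi$, where $M_0,M_1,\Delta_0$ have degree less than $e$. Then
$$M_0+w_iM_1-\dot w_i\Delta_0\in K^s\quad\text{for all }i.\tag{6}$$

**Case 1: after a linear change, all $w_i$ are flat.** This always holds for types D and P. It also holds if $\Delta_0\notin K^s$. Indeed, $\dot w_i$ is then an affine function of $w_i$ by (6), and we may move two critical points to 0 and 1.

If there is one branch value, scale $\varphi'$ to be monic, and hence flat. If there are two, move them to $\pm2$. Then $\dot\varphi$ is divisible by $\varphi'^2$. Since $2\delta>\nu$, it follows that $\varphi$ is flat.

By (6), $\kappa M=Q(\psi)$ with $\deg Q\le2$. By (5), $Q(w_i)\varphi''(w_i)=\ddot y_i$, where $y_i=\tilde\varphi(w_i)$. The right side is nonzero and flat, so $Q$ is nonzero and flat. Eq. (5) now shows that $\kappa\psi_{-+}+\dot\kappa\Delta=l(\psi)$, where $\deg l\le1$ and $\varphi''Q+\varphi'l=\ddot{\tilde\varphi}$. Differentiating in $w$ and evaluating at the $w_i$ gives $l=-Q'$.

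By (3), $Q$ is proportional to $P$ on the critical points over each branch value. In type P this is impossible, since $\delta>\deg P>2$. In type S it gives $\deg Q=1$. In type D it shows that $Q$ is not constant. So $\chi=\psi$ works, unless $\varphi$ is of type M and $Q$ is constant. In that event $\psi_-,\psi_+\in K^s$.

**Case 2: the remaining situations.** Here $\varphi$ is of type S or M, and $\Delta_0\in K^s$. By (6), $\psi'^2=\Delta^2+4M$ is a polynomial in $\psi$ of degree less than 2. As $e$ is odd, $\psi'\in K^s$. Hence $\psi$ is affine by Proposition 2.5, and $\dot\psi\in K^s+K^s\psi$.

If $\psi(x+v)=\psi(x)$, differentiation gives $\dot v=0$. Differentiating $h(x+v)=h(x)$ then gives $F(x+v)=F(x)$. So $v\in\overline{\mathbb F}$, and $v$ lies in the radical. Therefore $e=1$, and we take $\psi=x$.

Since $F'$ is a polynomial in $x^3$, we have $\deg h''\le\deg F'-3\le\deg h'-3$. In type S, $\delta=(\nu-1)/2\equiv1\pmod3$. Then $\deg h''=\deg h'-1$, a contradiction.

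In type M with $\nu=9$, we have $\deg F\le9$ and $h''=D_tF'$ is constant. So $F$ has no term in $x^7$. Being a derivative, it has none in $x^8$. Then $\deg h'<6=\delta$, a contradiction.

In type M with $\nu\ge81$, move the branch values to $\pm2$. Then $g_\pm=\varphi'\rho_\pm$ with $\deg\rho_\pm\le\sqrt\nu$. The equation $h_{-+}=0$ reads
$$\kappa g_{-+}+\dot\kappa(g_--g_+)=\ddot\kappa g+\ddot y_0.$$
At a critical point, $g_{-+}=\varphi''\rho_-\rho_+$. By (3), the polynomial $\kappa\rho_-\rho_+-(\ddot\kappa\pm\ddot y_0/2)P$ vanishes at the $(\nu-\sqrt\nu)/2$ critical points over $\pm2$. Its degree is at most $2\sqrt\nu$, so it is zero for both signs. Thus $\ddot y_0=0$, and (4) holds with $\chi=g$ and $Q=\ddot\kappa(w^2-4)\ne0$. ∎

**Lemma 3.6.** *In Lemma 3.5, $Q$ has two distinct roots, and $\chi_-/\chi_+=-P_2/P_1$ for coprime polynomials satisfying*
$$(P_1)_+=(P_2)_-=0,\quad \tau:=P_2-P_1\in K^s,\quad P_1'=P_2'=\lambda,\quad \tau\dot\kappa=-\lambda\kappa,$$
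*where $\lambda\in K^s$ is nonzero and flat.*

*Proof.* As an inner factor of $h$, the polynomial $\chi$ has odd degree, and $\chi'$ is squarefree. Put $u=\chi_-/\chi_+$. Apply the derivative $+$ to $\kappa\chi_-^2=uQ(\chi)$ and use (4). This gives $(\kappa(u+1))_+=0$. Symmetrically, $(\kappa(u^{-1}+1))_-=0$.

Write $u=cP_2/P_1$ with $P_1,P_2$ monic and coprime. At a root $x_0$ of $P_1$, the value $\chi(x_0)$ is a root of $Q$, and hence is flat. Moreover $\chi-\chi(x_0)$ vanishes there to order $j\le2$. The coefficients of $(x-x_0)^{j-1}$ in $\chi_+$ and $\chi_-$ are proportional to $-\dot x_0$ and $1+\dot x_0$. So $\dot x_0=0$, and $x_0$ has multiplicity at most 2 in $P_1$. Hence $(P_1)_+=0$, and similarly $(P_2)_-=0$.

Thus $E=\kappa(P_1+cP_2)$ satisfies $E_+=0$ and $(E/c)_-=0$. Its leading coefficient shows that $c$ is flat, so $E'=0$. Since $E$ divides $\chi'$, it is a flat element of $K^s$.

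For a root $w_0$ of $Q$, the polynomial $\chi-w_0$ has a simple root. Exactly one of $\chi_\pm$ vanishes there, so $P_1P_2\ne1$. Consequently $\deg P_1=\deg P_2$ and $c=-1$. Then $Q(\chi)$ has even degree, so $\deg Q=2$.

The displayed relations follow with $\lambda=\dot\tau$, because $\kappa\tau=-E$ is flat. We have $\lambda\ne0$, since $P_1$ has no root of multiplicity 3 or more. So $P_1$ is squarefree. If $Q$ had a double root, then $u$, and hence $P_1$, would be a square up to a constant. ∎

### C. Proof of Theorem 3.1

Since $\Phi$ is flat, $P_1g_-+P_2g_+=0$. With $b=\dot y_0$, we have $h_\pm=(\kappa g)_\pm\pm b$. Therefore
$$P_2F(x+t)-P_1F(x)=\tau(\dot\kappa g+b)=-\lambda\kappa g+\tau b.\tag{7}$$
Applying the derivatives $-$ and $+$ to (7), we obtain
$$P_1F'(x)=\lambda(F(x)-c_0),\qquad P_2F'(x+t)=\lambda(F(x+t)-c_0),$$
with the same $c_0\in K^s$. By Proposition 2.5, $F$ has a critical point, so $c_0\in\overline{\mathbb F}$. Put $\Pi=(F-c_0)/F'$. Then $P_1=\lambda\Pi(x)$ and $P_2=\lambda\Pi(x+t)$. As $D_t\Pi$ does not depend on $x$, the polynomial $\Pi$ is affine. Its degree $m$ is a power of 3.

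Move the roots of $Q$ to $\pm2$. By (4), $\chi^2-4=\Gamma^2P_1P_2$ for some $\Gamma\in\overline K[x]$. On the curve $v^2=P_1P_2$, the functions
$$\omega=(\chi+\Gamma v)/2,\qquad \omega_0=(P_1+P_2+2v)/\tau$$
have norm 1. Their divisors are supported at the two points at infinity, and their degrees are $\deg\chi$ and $m$. Hence $\omega^m=\pm\omega_0^{\pm\deg\chi}$. Taking traces shows that $\chi^m$ is a polynomial in $\Pi$. So the periods of $\Pi$ are periods of $h$ and lie in the radical. Thus $m=1$.

Now $F-c_0=(x-c)F'$. The finite ramification of $F$ is tame, so $c$ is the only root of $F-c_0$. In particular $c\in\mathbb F_q$, and we translate it to 0. Then $F-c_0$ is a multiple of $x^N$ with $N\equiv1\pmod 3$ and $N>1$. Put $f_0=x^{N+1}$. By (7), $g$ is an affine function of $D_tf_0$, so
$$D_tf=\sum_i\lambda_i(t)(D_tf_0)^{3^i}+y(t).$$
The polynomial $D_uD_tf_0$ depends on $x$, since $F$ is not affine. The symmetry of $D_uD_tf$ gives $\lambda_i(t)=\lambda_i(u)$. Thus the $\lambda_i$ are constants and $f=L_1(f_0)+A$.

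It follows that $f_0$ satisfies (H). By homogeneity, $D_1f_0$ is exceptional, so $f_0$ is planar over infinitely many fields. Lemma 2.4 completes the proof. ∎

## IV. Quadratic planar polynomials

In this section we discard the affine part of $f$ and write
$$B(t,x)=f(t+x)-f(t)-f(x)=\sum c_{ij}t^{3^j}x^{3^i},\qquad c_{ij}=c_{ji}.$$
Put $\ell_r(\lambda)=\sum_i(c_{i,i+r}\lambda)^{3^{-i}}$.

Suppose that the $\ell_r$ have a common nonzero root. Then they have a common additive right factor. Taking adjoints gives $f=L_1\circ f_1$, where $L_1$ is additive with exponents in $3^{\mathbb Z}$, and $f_1$ satisfies (H). We may therefore assume, in addition to $f$ being reduced, that the $\ell_r$ have no common nonzero root. In the resulting decomposition of the original polynomial, $L_1$ is a polynomial because $L_2$ is separable.

**Theorem 4.1.** *Under these assumptions and (H), $f$ is a scalar multiple of $x^{3^s+1}$ or of $x^{10}-ux^6-u^2x^2$.*

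Write $d=\deg f=3^a+3^b$ with $s=a-b\ge0$, and scale so that $c_{ab}=1$. Let $m\geq s$ be the largest $r$ with $\ell_r\ne0$. Put $S=\{\zeta\in\overline{\mathbb F}:\zeta^{3^s}=-\zeta\}$.

### A. Root spaces

Define
$$E(\lambda,t)=\sum(c_{ij}\lambda t^{3^j})^{3^{-i}}=\ell_0(\lambda)t+\sum_{r=1}^m\Big(\ell_r(\lambda)t^{3^r}+(\ell_r(\lambda)t)^{3^{-r}}\Big),$$
$$z(\lambda,t,x)=\sum_{i,j}\sum_{k=1}^{i}(c_{ij}\lambda t^{3^j}x^{3^i})^{3^{-k}}.$$
These satisfy the Artin–Schreier identity
$$z^3-z=\lambda B(t,x)-E(\lambda,t)x.\tag{8}$$
Passing to 3-power roots of variables changes no Galois group, and we do so freely.

Let $W$ be the root space of $E(\lambda,\cdot)$ over $\mathbb F_q(\lambda)$, with geometric group $H$. It has dimension $2m$ over $\mathbb F_3$. Let $V$ and $V^*$ be the root spaces of $B(t,\cdot)$ and $E(\cdot,t)$ over $\mathbb F_q(t)$, with geometric group $G$. Both have dimension $a$. By (8), the formulas
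$$\langle x,y\rangle=z(\lambda,x,y)-z(\lambda,y,x),\qquad\langle\lambda,x\rangle=z(\lambda,t,x)$$
define an invariant alternating form on $W$ and an invariant pairing $V^*\times V\to\mathbb F_3$; compare [9], [12]. Both are nondegenerate. Indeed, for a fixed nonzero first argument, the right side is a nonzero additive polynomial with too few roots to vanish on the whole space.

**Lemma 4.2.** *No nonzero orbit on $V$ or $W$ is stable. In particular, let $X$ be a subspace preserved by an element of the Frobenius coset, and let $J$ be a proper subspace of $X$. Then no orbit contains $X\setminus J$.*

*Proof.* For $V$, this is (H). A stable nonzero orbit on $W$ gives an absolutely irreducible curve in $E(\lambda,t)=0$. The function $t$ is nonconstant on it, since the radical is zero. By the Hasse–Weil bound and (8), for a positive proportion of $t\in\mathbb F_{q^j}$ the image of $B(t,\cdot)$ lies in a hyperplane. This contradicts (H). Finally, an orbit containing more than half of $X\setminus0$ is stable. ∎

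### B. Monodromy over discs

Fix a point $\beta\in\overline{\mathbb F}\cup\{\infty\}$ of the $\lambda$-line. Embed the splitting field in a complete algebraically closed field at a place over $\beta$, with maximal ideal $\mathfrak m$. A subscript 0 denotes the image under this embedding.

Consider the disc $\lambda=\lambda_0+\varepsilon$, $|\varepsilon|\le r$. Here $r<|\lambda_0-\beta|$, or $r<|\lambda_0|$ if $\beta=\infty$. Let $\mathcal D$ be the connected component of its preimage through the base point, and let $R(r)\le H$ be the stabilizer of $\mathcal D$. These groups increase with $r$. We use the same notation on the $t$-line.

By connectedness, an analytic function on $\mathcal D$ with values in a finite disjoint union of open discs takes its values in one of them [10]. The leading terms of the coefficients of our equations are constant on the disc. So every nonzero root $x$ satisfies $|x-x_0|<|x_0|$ on $\mathcal D$.

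**Lemma 4.3.** *Let $Z^3-Z=w$ on $\mathcal D$, where $w$ vanishes over $\varepsilon=0$. If $|w|<1$, then $Z$ is constant on the fibre over $\varepsilon=0$. If $w\equiv c\varepsilon\pmod{\mathfrak m}$ with $|c|r=1$, then it is not constant on this fibre.*

*Proof.* In the first case, $Z$ takes values in $\mathbb F_3+\mathfrak m$, so connectedness applies. In the second case, reduce $\prod_{g\in R(r)}(T-gZ)$ modulo $\mathfrak m$. Its zeros lie on the irreducible curve $T^3-T=\overline{c\varepsilon}$, so it is a power of this equation. Hence all three values occur over $\varepsilon=0$. ∎

For $x,y\in W$, take $Z=z(\lambda,x,y_0)-z(\lambda_0,y_0,x)$. By (8), $w=\varepsilon B(x,y_0)$. The values of $Z$ on the central fibre are the $\langle gx,y\rangle$ with $g\in R(r)$.

Let $\rho\ge\rho'$ be the two numbers $\max(1,|x|)$ and $\max(1,|y|)$, and put $\beta(x,y)=\rho^{3^a}\rho'^{\,3^b}$. Every term of $B(x,y)$ has size at most $\beta(x,y)$. If $|x|,|y|>1$, only terms of degree $d$ can attain this size. We obtain two rules.

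- **(R1)** If $r\beta(x,y)<1$, then $\langle gx-x,y\rangle=0$ for all $g\in R(r)$.
- **(R2)** If $r\beta(x,y)=1$ and $|x|,|y|>1$, then $\langle gx-x,y\rangle\ne0$ for some $g\in R(r)$, unless $|x|=|y|$ and $y/x\in S+\mathfrak m$.

### C. The place $\lambda=0$

Put $\rho_0=|\lambda_0|^{-1/d}$, $U=\{x\in W:|x|\le1\}$ and $Y_0=\{x\in W:|x|\le\rho_0\}$. By the Newton polygon, $\dim U=m-s$ and $\dim Y_0=m+s$. The elements $w\in Y_0\setminus U$ satisfy $|w|=\rho_0$ and $\lambda w^d\in S+\mathfrak m$. For $s>0$, their leading terms make $D=Y_0/U$ a line over $\mathbb F_{3^{2s}}$.

All terms of $z$ are small on $U\times Y_0$ and $Y_0\times U$, so $Y_0=U^\perp$. Keeping the terms of degree $d$ in $z$ gives
$$\langle w,\zeta w\rangle=\mathrm{Tr}_{\mathbb F_{3^s}/\mathbb F_3}\big(\overline{\lambda w^d}\,\zeta^{3^b}\big)\qquad(w\in D,\ \zeta\in S).\tag{9}$$

Let $\rho_1<\dots<\rho_l$ be the sizes of the roots outside $Y_0$. Put
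$$Y_j=\{x:|x|\le\rho_j\},\qquad X_j=Y_j^\perp,\qquad r_j=\rho_j^{-3^a}\rho_0^{-3^b},\qquad R_j=R(r_j).$$
Thus $X_0=U$ and $X_l=0$.

**Lemma 4.4.** *Let $1\le j\le l$.*

1. *$R_j$ is trivial on $U/X_j$, on $Y_{j-1}/U$ and on $Y_j/Y_0$.*
2. *If $x\in Y_{j-1}\setminus U$, then $R_jx\supseteq x+X_{j-1}$.*
3. *Let $x\in Y_j\setminus Y_{j-1}$. Then $R_jx$ meets every translate, inside $x+Y_0$, of a complement of $U$ in $Y_0$. It has at least $3^s|U|$ elements. If it has exactly this number, it contains no line with direction outside $U$.*

*Proof.* For 1), apply (R1) to the pairs $(U,Y_j)$ and $(Y_{j-1},Y_0)$.

For 2), let $|x|=\rho_i$ and $r=\rho_j^{-3^a}\rho_i^{-3^b}\le r_j$. By (R1) and 1), the map $g\mapsto gx-x$ is a homomorphism $R(r)\to X_{j-1}/X_j$. By (R2) it is onto. Descending induction on $j$ supplies the translations by $X_j$.

For 3), put $\phi_g(y)=gy-y\in D$ for $y\in Y_j$. This is additive in $g$ and in $y$. By (R2), $g\mapsto\phi_g(x)$ is onto $D$. By 1) and 2), the set $U_x=\{gx-x:\phi_g(x)=0\}$ is a subspace with $X_j\subseteq U_x\subseteq U$. The orbit consists of one coset of $U_x$ over each element of $D$. So it has $3^{2s}|U|/|\Sigma|$ elements, where $\Sigma=U_x^\perp/Y_0$.

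For $r<r_j$, the group $R(r)$ has $\phi_g=0$ by (R1). Therefore (R2) shows that every $y\in U_x^\perp\setminus Y_0$ satisfies $|y|=|x|$ and $y/x\equiv\zeta\in S$. Thus $\Sigma$ embeds in $S$, and $|\Sigma|\le3^s$.

For such $y$ and for $w'\in Y_0\setminus U$, the leading terms of $B(y,w')$ and $B(x,-\zeta w')$ agree. Applying Lemma 4.3 to the difference of the two functions $Z$ gives
$$\langle\phi_g(y),w'\rangle=-\langle\phi_g(x),\zeta w'\rangle.$$

Let $\mu:D\to Y_0$ be an affine section, and choose $g_w$ with $\phi_{g_w}(x)=w$. Then $x+\mu(w)$ lies in the orbit if and only if
$$q_y(w):=\langle g_wx-x-\mu(w),y\rangle=0\quad\text{for all }y\in\Sigma.$$
The identity $gg'-1=(g-1)+(g'-1)+(g-1)(g'-1)$ shows that $q_y$ is a quadratic function with polar form $-\langle w,\zeta w'\rangle$. This form is nondegenerate for $y\ne0$. By character sums, the number of common zeros is at least $\big(3^{2s}-(|\Sigma|-1)3^s\big)/|\Sigma|>0$.

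Finally, let $|\Sigma|=3^s$. A line in the orbit with direction $w\ne0$ in $D$ would give $\langle w,\zeta w\rangle=0$ for all $\zeta\in S$. This contradicts (9). ∎

**Lemma 4.5.** *We have $U=0$, that is, $m=s$.*

*Proof.* We first show that $U$ is $H$-invariant. If not, choose distinct conjugates $U_0,U_1$ whose intersection $J$ has maximal dimension. Let $\mathcal C$ be the set of conjugates containing $J$. Any two of its members meet exactly in $J$.

For each $U_i\in\mathcal C$, transport the data of Lemma 4.4 to $U_i$, and let $j$ be least such that the transported $X_j$ lies in $J$. Denote the transported $X_{j-1}$ and $R_j$ by $X^i$ and $R^i$. Then $X^i\not\subseteq J$. The group $R^i$ preserves $J$, so it permutes $\mathcal C$. For $x\in J^\perp\setminus U_i$, part 2) of Lemma 4.4 applies if $x\perp X^i$, and part 3) applies otherwise.

We claim that if $s>0$ and $U_0\cap(X^1)^\perp\ne J$, then $U_0\perp X^1$. Take $v\in U_0\cap(X^1)^\perp$ outside $J$. We have $R^1v\subseteq v+U_1$, and $gv$ modulo $J$ determines $gU_0$. So $U_0$ has at most $|U|/|J|$ images under $R^1$.

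Suppose that $u\in U_0$ is not orthogonal to $X^1$. The space $(U_0\cap U_1^\perp)/J$ is totally isotropic in $U_1^\perp/U_1$. Hence each image of $U_0$ meets $u+U_1^\perp$ in at most $3^s|J|$ points. These images cover $R^1u$, which has at least $3^s|U|$ elements. So equality holds throughout, and $R^1u$ contains $u+(U_0\cap U_1^\perp)$. This contradicts part 3), and the claim follows.

**Case 1: $s=0$, or $U_0\cap(X^1)^\perp\neq J$ for some pair in $\mathcal C$.** Take $x\in X^0\setminus J$ and $x'\in X^1\setminus J$. By Lemma 4.4 and the claim, $x+x'$ lies in both $R^1x$ and $R^0x'$.

**Case 2: $U_0\cap(X^1)^\perp=J$ for all pairs in $\mathcal C$.** A complement $D'$ of $J$ in $(U_0+U_1)^\perp$ is then a complement of $U_i$ in $U_i^\perp$ for $i=0,1$. Take $x\in X^0\setminus J$ and $x'\in X^1\setminus J$. By part 3), there is $g\in R^1$ with $gx\in x+x'+D'$. By part 3) again, there is $g'\in R^0$ with $g'gx\in x'+D'$. The member $g'gU_0$ of $\mathcal C$ then contains a vector of $U_1^\perp\setminus J$, so it equals $U_1$. Hence $g'gx=x'$.

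In both cases $X^0\setminus J$ lies in one orbit. Each $X_j$ is preserved by the decomposition group at $\lambda=0$, so this contradicts Lemma 4.2. Thus $U$ is invariant.

No element of $U$ has a pole over $\lambda=0$. Suppose that $x\in U$ has a pole over another point $\beta$. If $\beta$ is finite, then $E(\beta,\cdot)\ne0$, so
$$|E(\lambda_0-\beta,x)|=|E(\beta,x)|>1.$$
Hence $r=|x|^{-d}<|\lambda_0-\beta|$ is an admissible radius. It is also admissible for $\beta=\infty$. By (R2) with $y=x$, we have $\langle gx,x\rangle\neq0$ for some $g\in H$. This is impossible, since $U$ is invariant and totally isotropic.

So $U$ consists of constants. These lie in the radical, and hence $U=0$. ∎

### D. The case $m=s$

If $s=0$, then $\ell_0$ has no nonzero root, and $f$ is a multiple of $x^2$. Assume from now on that $s>0$.

**Lemma 4.6.** *We have $a=s$.*

*Proof.* Assume that $a>s$, and work at $t=\infty$. The map $x\mapsto x/t\bmod\mathfrak m$ sends $V$ onto $S$, with kernel $V_0\ne0$. Since $c_{ij}=0$ for $|i-j|>s$, the Newton polygons give three facts. Nonzero elements of $V_0$ vanish at $\infty$ to order at least $3^s$. Elements of $V$ have poles of order at most $3^{-s}$ at $t=0$. They have no other finite poles.

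It follows that every submodule $N$ with $N_0=N\cap V_0\ne0$ maps onto $S$. Otherwise $\prod_{0\ne x\in N}x\in\overline{\mathbb F}(t)$ would have fewer than $3^{s-1}|N_0|$ poles and at least $3^s(|N_0|-1)$ zeros.

For $\lambda\in V^*$, put $\|\lambda\|=\max_r|\ell_r(\lambda)||t|^{3^r}$, and let $M$ be the largest value. We show that $M>1$. We also show that, when $\|\lambda\|=M$, the maximum is attained at exactly two indices $r>r'$, independent of $\lambda$. If $\|\lambda\|>1$, it is attained at least twice, because $E(\lambda,t)=0$.

- Suppose that some $|\lambda|>1$. Then $M$ is attained exactly at the largest $|\lambda|$, and the terms have size $|\lambda|^{3^{-i_r}}|t|^{3^r}$. Three of them cannot be equal, since the gaps between the $3^r$ would increase while those between the $3^{-i_r}$ decrease.
- Suppose that all $|\lambda|\le1$. Those with $|\lambda|<1$ satisfy $\lambda t^d\in S+\mathfrak m$ and $\|\lambda\|<1$, and there are at most $3^s$ of them. Any other is $\beta+\eta$, where $|\eta|<1$ and $\beta\neq0$ is a root of $\ell_s$. Let $r'$ be largest with $\ell_{r'}(\beta)\ne0$. For $r'<r<s$, the $r$-th term is $|\eta|^{3^{-i}}|t|^{3^r}$ with $i+r<a$. This is less than $\max(1,|\eta|^{3^{-b}}|t|^{3^s})$. So the two indices are $s$ and $r'$, and $\|\lambda\|=|t|^{3^{r'}}$.

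Use the disc of radius $1/M$, and put $R=R(1/M)$. The function $Z=z(\lambda_0,t_0,x)+z(\lambda_0,x,\varepsilon)$ satisfies $Z^3-Z=-\varepsilon E(\lambda_0,x)$. Its values on the central fibre are the $\langle\lambda,gx\rangle$. We have $|E(\lambda_0,x)|<M$, unless $\|\lambda\|=M$ and $x/t\equiv\zeta$ with $\zeta^{3^r}\ne\zeta^{3^{r'}}$.

Let $X\neq0$ be the annihilator of $\{\lambda:\|\lambda\|<M\}$. Let $K$ be the preimage in $V$ of $S\cap\mathbb F_{3^{r-r'}}$, which is a proper subspace of $S$. The group $R$ is trivial on $V/V_0$. By Lemma 4.3, it fixes $K$ pointwise, and $Rx=x+X$ for every $x\notin K$. In particular, $X\subseteq V_0\subseteq K$.

Consider the $G$-conjugates $(X_i,K_i,R_i)$ of this triple. Draw an arrow $i\to j$ if $X_i\not\subseteq K_j$. The conjugates of $X$ span a submodule which maps onto $S$. So an arrow leaves every vertex, and there is a cycle.

A shortest cycle has length 2. Otherwise, write it as $0\to1\to2\to3\to\cdots$, where possibly $3=0$. By minimality, $X_0\subseteq K_2$ and $X_1\subseteq K_3$. Choose $u\in X_1\setminus K_2$, $u'\in X_2\setminus K_3$, and $g\in R_2$ with $gu=u+u'$. Then $0\to g\cdot1\to3$ gives a shorter cycle.

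So we have $0\to1\to0$. For $u\in X_0\setminus K_1$ and $u'\in X_1\setminus K_0$, the vector $u+u'$ lies in the orbits of both. Hence $X_0\setminus K_1$ lies in one orbit. The decomposition group at $\infty$ preserves $X$, so this contradicts Lemma 4.2. ∎

*Proof of Theorem 4.1.* We now have $d=3^s+1$. The last step uses the gap between the two highest degrees, as in [2], [3]. Assume that $f$ is not a monomial. Let its second highest degree be $3^i+3^j$, where $j\le i<s$, and put $N=d-3^i-3^j$. The elements of $V$ are the Laurent series
$$x_\zeta=\zeta t+c\,(\zeta^{3^i}+\zeta^{3^j})\,t^{1-N}+\cdots\qquad(\zeta\in S),$$
with $c\ne0$.

For an orbit $O$, the product $\prod_O(x-x_\zeta)$ is a polynomial in $t$ and $x$ of total degree $|O|$. Its next homogeneous part has degree at most $|O|-N$. This degree is attained if $\zeta^{3^i}+\zeta^{3^j}\ne0$ somewhere on $O$, and then $|O|\ge N$. Such an orbit exists and is not stable, so $2N\le3^s-1$. This forces $i=j=s-1$ and $s\ge2$.

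Now $N=3^{s-1}+1$, and there are exactly two nonzero orbits, each of length $(3^s-1)/2<2N$. In the product $B/(tx)$ of the two factors, the homogeneous part of degree $3^s-1-2N$ is the product of their second parts. It is therefore nonzero. Hence $f$ has a term of degree $3^{s-1}-1$. This number is a sum of two powers of 3 only for $s=2$.

Thus $f=x^{10}-ux^6+c_4x^4+c_2x^2$ with $u\ne0$, and
$$x^8+t^8+ut^2x^2+c_4(x^2+t^2)-c_2=(P+\alpha)(\tilde P+\tilde\alpha).$$
Here $P,\tilde P$ are quartic forms, monic in $x$, and $\alpha,\tilde\alpha$ are constants. Comparing coefficients gives
$$c_4=0,\quad\tilde\alpha=-\alpha,\quad c_2=\alpha^2,\quad\tilde P-P=\gamma t^2x^2,\quad\alpha\gamma=u.$$
Since $(P+\tilde P)^2=x^8+\gamma^2x^4t^4+t^8$, we have $\gamma^2=\pm1$. If $\gamma^2=1$, both factors are defined over $\mathbb F_q$, contrary to (H). So $\gamma^2=-1$ and $c_2=-u^2$. ∎

Theorems 3.1 and 4.1, together with the reductions preceding them, prove Theorem 1.1.

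## V. Conclusions

We have determined all exceptional planar polynomials in characteristic 3, and all planar polynomials over $\mathbb F_{3^n}$ of degree $d$ with $11d^{13/3}\le3^n$. In this range, the Coulter–Matthews monomials are the only non-quadratic examples up to equivalence. The quadratic examples come from $x^{3^k+1}$ and from the Ding–Yuan trinomials. Section III uses the vanishing of third derivatives, and we make no claim for other characteristics.
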